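\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PGL}{\mathbf{PGL}_2}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ch}{\mathfrak{C}}
\newcommand{\av}{\alpha^\vee}
\newcommand{\Om}{\boldsymbol{\Omega}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\move}[1]{\rightsquigarrow_{#1}}
\DeclareMathOperator{\Stab}{Stab}

\title[Divisors in the stable basis]{Divisors in the stable basis of\\ affine Grassmannian slices: a short proof}
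\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I.~Danilenko computed the action of divisors on the stable basis for symplectic resolutions of slices in the affine Grassmannian. We give a short proof of his formula in all types, for every chamber and polarization. It rests on a product formula in type $A_1$. Pairing with these products gives the poles of the normalized first-order term of a stable envelope in any type, and the poles determine that term.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The stable envelopes of D.~Maulik and A.~Okounkov \cite{MO} play the role of Schubert classes for a symplectic resolution, so one asks for their Chevalley formula. C.~Su \cite{Su} found it for cotangent bundles of flag varieties, and T.~Wehrhan \cite{We} reduced type $A$ bow varieties to such cotangent bundles. For a resolved slice $X=\Gr^{\underline\lambda}_\mu$ of arbitrary type, I.~Danilenko \cite{Da1} proved that
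\[
c_1^\T(\mathcal E_i)\cup\Stab^\epsilon_\Ch(p)
=\Stab^\epsilon_\Ch\Big[\HH^i(p)+\hbar\sum_{j<i}\Om^{ji}_{-\Ch,\epsilon}(p)-\hbar\sum_{j>i}\Om^{ij}_{-\Ch,\epsilon}(p)\Big].
\]
The operators are defined in Section~\ref{SecMultiplication}. This formula is the classical part of his comparison of the quantum connection with the trigonometric Knizhnik--Zamolodchikov connection \cite{Da2}. We reprove it as Theorem~\ref{ThmMain}.

As in \cite{Da1}, the formula follows once the restrictions $\Stab^\epsilon_\Ch(p)|_q$ are known modulo $\hbar^2$. In that paper they are found by constructing Steinberg correspondences in type $A_1$, computing their Lagrangian residues, solving the resulting recursion by induction, and then crossing walls along a chain of chambers. Those computations also need the $\T$-weights of the tangent spaces. We replace all of this by two steps.

\begin{itemize}
\item A resolved slice of type $A_1$ parametrizes chains of lattices. Requiring certain monomial vectors to lie in these lattices gives a class $\Gamma_q$ that is supported on the repelling locus and is a product of linear factors. Its restrictions can be read off the factors (Proposition~\ref{PropProduct}).
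\item The normalized first-order term of $\Stab^\epsilon_\Ch(p)|_q$ is a rational function of degree $-1$, so it is determined by its polar parts. The pairing of $\Stab^\epsilon_\Ch(p)$ with $\Gamma_q$ is a polynomial, and at most two fixed points contribute to it at first order. This gives the polar part along each root hyperplane (Theorem~\ref{ThmRestriction}).
\end{itemize}

We quote only standard facts about affine Grassmannians and equivariant localization, the construction of $X$ in \cite{KWWY}, and two general properties of stable envelopes from \cite{MO}. No result of \cite{Da1} is assumed. Two ideas are kept from it, with proofs given here: the reduction modulo $\hbar^2$, which is also used in \cite{Su}, and the identification of fixed loci on walls with slices of type $A_1$. The properness argument of Section~\ref{SecPreliminaries} comes from \cite[\S4.4]{MO}. Working on one hyperplane at a time goes back to \cite{CS}, and is applied to affine Grassmannians in \cite{GR}. Products of linear factors are familiar as stable envelopes of hypertoric varieties \cite{Sh}. Explicit formulas of another shape, for the quiver presentation of type $A_1$ slices, appear in \cite{RSVZ}.

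\subsection{Structure}

Section~\ref{SecSlices} sets up the geometry, and Section~\ref{SecEnvelopes} proves the formula. Two geometric statements from Section~\ref{SecSlices} are verified in Appendix~\ref{SecAppendix}.

\section{Slices of the affine Grassmannian}\label{SecSlices}

\subsection{Representation-theoretic notation}

We follow \cite{Da1} in putting checks on weights and roots. Thus $\alpha$ is a coroot and $\av$ is the corresponding root.

\begin{itemize}
\item $\G$ is a simple complex group of adjoint type, $\A$ is a maximal torus, and $\mathfrak g$, $\mathfrak a$ are their Lie algebras.
\item $2\rho^\vee$ is the sum of the positive roots.
\item $V(\lambda)$ is the irreducible representation of the Langlands dual group with highest weight $\lambda$. Its \emph{extremal} weights are the Weyl conjugates of $\lambda$.
\item $K$ is the invariant form on coweights for which short coroots have square $2$. It satisfies $K(\alpha,\bullet)=\frac12K(\alpha,\alpha)\av$.
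\end{itemize}

Cohomology has rational coefficients, and all schemes and ind-schemes carry the reduced structure.

\subsection{Resolutions of slices}

General references are \cite[\S4.5]{BD} and \cite{Zh}. Let $\OO=\mathbb C[[t]]$, $\K=\mathbb C((t))$ and $\Gr=\G(\K)/\G(\OO)$. The torus $\T=\A\times\mathbb C^\times$ acts on $\Gr$. Its second factor acts by the loop rotation $t\mapsto st$, and $\hbar$ denotes the weight of $t$.

A coweight $\nu$ gives a $\T$-fixed point $[\nu]=t^\nu\G(\OO)$. For dominant $\lambda$ put $\Gr^\lambda=\G(\OO)[\lambda]$, and write $g[0]\xrightarrow{\lambda}g'[0]$ if $g^{-1}g'[0]\in\overline{\Gr^\lambda}$. In particular, $[\nu]\xrightarrow{\lambda}[\nu']$ means that $\nu'-\nu$ is a weight of $V(\lambda)$.

Let $\Gr_\mu$ be the orbit of $[\mu]$ under $\G_1=\ker(\G[t^{-1}]\to\G)$. Loop rotation contracts $\G_1$ to the identity and fixes each $\G[\nu]$ pointwise. So the Birkhoff decomposition $\Gr=\bigcup_\nu\G_1\G[\nu]$ gives
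\begin{equation}\label{EqLimit}
\Gr_\mu=\big\{L\in\Gr \;\big|\; \lim_{s\to\infty}s\cdot L=[\mu]\big\}.
\end{equation}

Fix fundamental coweights $\underline\lambda=(\lambda_1,\dots,\lambda_l)$ with sum $\lambda$, and a dominant $\mu\le\lambda$. Put
\[
X=\Gr^{\underline\lambda}_\mu=\big\{[0]=L_0\xrightarrow{\lambda_1}L_1\xrightarrow{\lambda_2}\cdots\xrightarrow{\lambda_l}L_l\;\big|\;L_l\in\Gr_\mu\big\}.
\]
By \cite[\S2]{KWWY}, $X$ is irreducible of dimension $2d=\langle2\rho^\vee,\lambda-\mu\rangle$, and $L_l$ defines a proper birational map $\pi$ to the affine variety $X_0=\overline{\Gr^\lambda}\cap\Gr_\mu$. By \cite[Theorem 2.9]{KWWY}, $\pi$ is a symplectic resolution if and only if the following holds:
\begin{equation}\label{EqExtremal}
\text{if $\nu_i$ are weights of $V(\lambda_i)$ with $\textstyle\sum_i\nu_i=\mu$, then all $\nu_i$ are extremal.}
\end{equation}
We assume \eqref{EqExtremal} throughout. It is automatic when the $\lambda_i$ are minuscule. The symplectic form is preserved by $\A$ and rescaled by loop rotation.

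\subsection{Group action on resolutions}

For a subtorus $\A'\subset\A$ with centralizer $\M$ in $\G$, one has
\begin{equation}\label{EqLevi}
\Gr^{\A'}=\Gr_\M,
\end{equation}
the affine Grassmannian of $\M$; see \cite[\S3]{HR}. Thus the points of $\Gr$ fixed by $\A$, or by one regular cocharacter, are the $[\nu]$. It follows that $X^\A=X^\T$ is finite. We write its points as
\[
p=([\Sigma_0(p)],\dots,[\Sigma_l(p)]),\qquad \Delta_i(p)=\Sigma_i(p)-\Sigma_{i-1}(p).
\]
The $\Delta_i(p)$ are arbitrary weights of the $V(\lambda_i)$ with sum $\mu$.

The Bia\l{}ynicki-Birula decomposition paves $X$ by affine spaces, so $H^*_\T(X)$ is free over $H^*_\T(pt)$. The tangent space of $\Gr$ at $[\nu]$ is a quotient of $\mathfrak g((t))$, and the fixed points of $X$ are isolated. Hence every $\A$-weight of $T_pX$ is a root. Opposite roots occur equally often, because of the symplectic form.

\begin{notation}
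Let $p,q\in X^\A$ and let $\alpha$ be a coroot. We write $p\move{\alpha}q$ if for some $i<j$
\begin{equation}\label{EqMove}
\Delta_i(q)=\Delta_i(p)-\alpha,\quad\Delta_j(q)=\Delta_j(p)+\alpha,\quad\Delta_k(q)=\Delta_k(p)\ \ (k\ne i,j).
\end{equation}
The pair $(p,q)$ determines $i$, $j$ and $\alpha$. Also, $p\move{\alpha}q$ is equivalent to $q\move{-\alpha}p$.
\end{notation}

\subsubsection{Line bundles}

Let $\mathcal L_k$ be the pullback of the ample generator $\mathcal O(1)$ under $L_k\colon X\to\Gr$, and put $\mathcal E_i=\mathcal L_i\otimes\mathcal L_{i-1}^{-1}$. With the usual normalization, recalled in Section~\ref{SecLineBundles},
\begin{equation}\label{EqWeights}
c_1^\T(\mathcal L_k)|_p=K(\Sigma_k(p),\bullet)+\tfrac\hbar2K(\Sigma_k(p),\Sigma_k(p)).
\end{equation}

\subsubsection{Walls}

Fix a root $\av$ and a point $q\in X^\A$. Let $\A'$ be the identity component of $\ker\av$, and let $Z$ be the connected component of $X^{\A'}$ through $q$. It is smooth, and for $x\in Z^\A$ the space $T_xZ$ is the part of $T_xX$ with $\A$-weights $\pm\av$. Put
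\[
I_\pm(x)=\{i\mid\langle\av,\Delta_i(x)\rangle=\pm1\}.
\]
Let $a_i(x)$ and $b_i(x)$ count the elements of $I_+(x)$ and of $I_-(x)$, respectively, that are at most $i$.

Let $\T$ act on $\K e_1\oplus\K e_2$, where $e_1$ has weight $\av$ and $e_2$ has weight $0$. Write $\Lambda(m,n)=t^m\OO e_1\oplus t^n\OO e_2$. The following is proved in Section~\ref{SecWalls}.

\begin{proposition}\label{PropWall}
\leavevmode
\begin{enumerate}
\item A point $x\in X^\A$ lies in $Z$ if and only if $\Delta_i(x)-\Delta_i(q)\in\mathbb Z\alpha$ for all $i$.
\item Suppose that $Z$ is not a point. Put $a=|I_+(q)|$ and $b=|I_-(q)|$. Then $a-b=\langle\av,\mu\rangle$ and $\dim Z=2\min(a,b)$. As a $\T$-variety, $Z$ is the space of chains of $\OO$-lattices
\[
\Lambda(0,0)=\Lambda_0\supset\Lambda_1\supset\dots\supset\Lambda_l,\qquad\lim_{s\to\infty}s\cdot\Lambda_l=\Lambda(a,b),
\]
in which $\dim\Lambda_{i-1}/\Lambda_i$ is $1$ for $i\in I_+(q)\cup I_-(q)$ and $0$ otherwise. A point $x\in Z^\A$ is the chain $\Lambda_i=\Lambda(a_i(x),b_i(x))$.
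\end{enumerate}
\end{proposition}

\section{Stable Envelopes}\label{SecEnvelopes}

\subsection{Preliminaries}\label{SecPreliminaries}

Fix a Weyl chamber $\Ch$ and a cocharacter $\xi$ in its interior. (Every chamber for $X$ in the sense of \cite{MO} contains a Weyl chamber, so this is no restriction.) Let $X^+$ be the set of $x\in X$ for which $\xi(z)x$ has a limit as $z\to0$. Define $X^-$ in the same way with $z\to\infty$.

Let $N_p^{-\Ch}\subset T_pX$ be the sum of the $\A$-weight spaces that are negative on $\Ch$. A \emph{polarization} $\epsilon$ is a choice of $\epsilon_p=\pm e^\A(N_p^{-\Ch})$ for each $p\in X^\A$. Thus $\epsilon_p$ is a product of $d$ roots up to sign, and
\[
\epsilon_p^2=(-1)^de^\A(T_pX).
\]
In particular, the set of polarizations does not depend on $\Ch$.

The stable envelopes $S_p=\Stab^\epsilon_\Ch(p)\in H^{2d}_\T(X)$ enter only through two properties.
\begin{enumerate}
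\item[(S1)] $S_p$ is supported on $X^+$, that is, it restricts to zero on $X\setminus X^+$.
\item[(S2)] $S_p|_q\equiv\delta_{p,q}\,\epsilon_p \pmod\hbar$ for all $q\in X^\A$.
\end{enumerate}
Property (S1) and the case $q=p$ of (S2) are part of the definition \cite[Theorem 3.3.4]{MO}. The case $q\neq p$ holds for any symplectic resolution \cite[Theorem 3.7.5]{MO}. The classes $S_p^-=\Stab^\epsilon_{-\Ch}(p)$ have the same properties, with $X^-$ in place of $X^+$.

For $p\ne q$ define a rational function $u^\Ch_{p,q}$ on $\mathfrak a$ by
\[
S_p|_q\equiv\hbar\,u^\Ch_{p,q}\,\epsilon_q\pmod{\hbar^2}.
\]
It is homogeneous of degree $-1$, and its denominator divides $\epsilon_q$.

\begin{lemma}\label{LemPolynomial}
Let $Y\subset X$ be a smooth closed $\T$-invariant subvariety. If $\gamma^\pm\in H^*_\T(Y)$ are supported on $Y\cap X^\pm$, then
\begin{equation}\label{EqSum}
\sum_{x\in Y^\A}\frac{\gamma^+|_x\;\gamma^-|_x}{e^\T(T_xY)}
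\end{equation}
is a polynomial.
\end{lemma}

\begin{proof}
Embed $X_0$ equivariantly as a closed subvariety of a representation of $\T$. Since $\pi$ is proper, $X^+$ and $X^-$ are the preimages of the subspaces on which $\xi$ has nonnegative and nonpositive weights. So they are closed, and $X^+\cap X^-=\pi^{-1}(X_0^\xi)=\pi^{-1}([\mu])$ is compact. Hence $\gamma^+\cup\gamma^-$ lifts to compactly supported cohomology. The integral of a lift lies in $H^*_\T(pt)$, and it equals \eqref{EqSum} by the localization formula \cite{AB}.
\end{proof}

The denominators in \eqref{EqSum} are nonzero at $\hbar=0$. We may therefore expand each term in powers of $\hbar$, with rational functions on $\mathfrak a$ as coefficients.

\begin{proposition}\label{PropDivisor}
For $p\ne q$ we have $u^\Ch_{p,q}=-u^{-\Ch}_{q,p}$. For every $D\in H^2_\T(X)$,
\[
D\cup S_p=D|_p\,S_p+\hbar\sum_{q\ne p}\big(D|_q-D|_p\big)_{\hbar=0}\;u^\Ch_{p,q}\,S_q .
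\]
\end{proposition}

\begin{proof}
Let $\langle\gamma^+,\gamma^-\rangle$ be $(-1)^d$ times the sum \eqref{EqSum} for $Y=X$. Then $\langle S_p,S_q^-\rangle$ is a polynomial of degree $0$. It equals its value at $\hbar=0$, which is $\delta_{p,q}$ by (S2). So $\{S_p\}$ and $\{S^-_q\}$ are dual bases of localized cohomology. For $p\ne q$, the terms with $x\ne p,q$ are $O(\hbar^2)$, and the coefficient of $\hbar$ gives $u^\Ch_{p,q}+u^{-\Ch}_{q,p}=0$.

The coefficient of $S_q$ in $(D-D|_p)S_p$ is $\langle(D-D|_p)S_p,S_q^-\rangle$, a polynomial of degree $1$. We can thus compute it modulo $\hbar^2$. The term $x=p$ is zero, and the terms with $x\ne p,q$ are $O(\hbar^2)$. For $q=p$ nothing remains. For $q\ne p$ the term $x=q$ gives the stated coefficient. The identity holds before localization because $H^*_\T(X)$ is free.
\end{proof}

\subsection{A product formula: \texorpdfstring{$A_1$}{A1} type}

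Let $\av$ be positive on $\Ch$, and let $q$ and $Z$ be as in Proposition~\ref{PropWall}(2). For $j\in I_+(q)$ the quotients $\Lambda_{j-1}/\Lambda_j$ form a line bundle $Q_j$ on $Z$. Define
\[
\Gamma_q=\prod_{j\in I_+(q)}\big(c_1^\T(Q_j)-b_{j-1}(q)\,\hbar\big)\in H^{2a}_\T(Z).
\]

\begin{proposition}\label{PropProduct}
The class $\Gamma_q$ is supported on $Z\cap X^-$. For $x\in Z^\A$ we have, modulo $\hbar^2$ when $x\neq q$,
\[
\Gamma_q|_x=
\begin{cases}
(\av)^a+O(\hbar),&\text{if }x=q,\\
-\hbar\,(\av)^{a-1},&\text{if }x\move{\alpha}q,\\
0,&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
\emph{Support.} Consider the closed invariant subvarieties
\[
F_j=\{t^{b_i(q)}e_2\in\Lambda_i\text{ for all }i\le j\},\qquad Z=F_0\supset F_1\supset\dots\supset F_l.
\]
If $j\notin I_+(q)$, then $F_j=F_{j-1}$. Indeed, either $\Lambda_j=\Lambda_{j-1}$ and $b_j(q)=b_{j-1}(q)$, or $\Lambda_j\supset t\Lambda_{j-1}$ and $b_j(q)=b_{j-1}(q)+1$.

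If $j\in I_+(q)$, then $b_j(q)=b_{j-1}(q)$, and the vector $t^{b_{j-1}(q)}e_2$ spans $Q_j$ over $F_{j-1}\setminus F_j$. This vector has weight $b_{j-1}(q)\hbar$, so the factor of $\Gamma_q$ indexed by $j$ restricts to zero there. By the exact sequence
\[
H_*^{\T,BM}(F_j)\to H_*^{\T,BM}(F_{j-1})\to H_*^{\T,BM}(F_{j-1}\setminus F_j)
\]
of Borel--Moore homology, cap product with this factor sends any class on $F_{j-1}$ to a class coming from $F_j$. Apply the factors to $[Z]$ in increasing order of $j$. We find that $\Gamma_q$ is supported on $F_l$.

It remains to check that $F_l\subset X^-$. At a point of $F_l$, the lattice $\Lambda_l$ contains $t^be_2$. It does not contain $t^{b-1}e_2$, since its limit $\Lambda(a,b)$ under loop rotation does not. Having colength $a+b$, it has a basis $t^be_2,\ t^ae_1+fe_2$ with $f\in\OO$. The element $\xi(z)$ replaces $f$ by $z^{-\langle\av,\xi\rangle}f$, so $\xi(z)\Lambda_l\to\Lambda(a,b)$ as $z\to\infty$. The whole chain has a limit in the projective variety of all chains, and this limit therefore lies in $Z$.

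\emph{Restrictions.} The fiber of $Q_j$ at $x$ is spanned by $t^{a_{j-1}(x)}e_1$ if $j\in I_+(x)$, and by $t^{b_{j-1}(x)}e_2$ if $j\in I_-(x)$. In these two cases the factor indexed by $j$ restricts to
\[
\av+O(\hbar)\qquad\text{and}\qquad\big(b_{j-1}(x)-b_{j-1}(q)\big)\hbar,
\]
respectively. This settles $x=q$, and shows that $\hbar^2$ divides $\Gamma_q|_x$ if $|I_+(q)\setminus I_+(x)|\ge2$. In the remaining case, $I_+(x)$ is obtained from $I_+(q)$ by replacing one index $j$ with some $i\in I_-(q)$. Then $b_{j-1}(x)-b_{j-1}(q)$ is $-1$ for $i<j$ and $0$ for $i>j$. The first alternative is exactly the relation $x\move{\alpha}q$.
\end{proof}

\begin{remark}
Suppose that $\G=\PGL$ and $a\le b$, and take $\epsilon_x=(\av)^a$ for all $x$. The argument for Proposition~\ref{PropDivisor} shows that $\{\Gamma_q\}$ is dual to $\{S_p\}$. Hence $\Gamma_q=\Stab^\epsilon_{-\Ch}(q)$ to all orders in $\hbar$.
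\end{remark}

\subsection{Restrictions modulo \texorpdfstring{$\hbar^2$}{h2}: general case}

Suppose that $p\move{\alpha}q$. Choose a Weyl chamber $\widetilde\Ch$ with a facet in the hyperplane $\av=0$. Following \cite{Da1}, put
\[
\sigma^\epsilon_{p,q}=\sigma^\epsilon_{q,p}=\frac{\epsilon_p}{e^\A(N_p^{-\widetilde\Ch})}\cdot\frac{e^\A(N_q^{-\widetilde\Ch})}{\epsilon_q}\in\{\pm1\}.
\]

\begin{lemma}\label{LemSign}
The rational function $\epsilon_p/\epsilon_q$ restricts to the constant $\sigma^\epsilon_{p,q}$ on the hyperplane $\av=0$. In particular, this sign does not depend on $\widetilde\Ch$.
\end{lemma}

\begin{proof}
We show that the ratio of the two Euler classes restricts to $1$. By Proposition~\ref{PropWall}(1), $p$ and $q$ lie in one component $Z$ of $X^{\A'}$. Hence $T_pX\cong T_qX$ as representations of $\A'$. Each of $\pm\av$ occurs $\frac12\dim Z$ times at both points, so these roots cancel in the ratio. Any other root has a nonzero restriction to $\A'$. That restriction determines the sign of the root on the facet, and thus on $\widetilde\Ch$. So the remaining factors cancel on the hyperplane.
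\end{proof}

\begin{theorem}\label{ThmRestriction}
Let $p\ne q$. If $p\move{\beta}q$ for a coroot $\beta$ that is positive with respect to $\Ch$, then $u^\Ch_{p,q}=\sigma^\epsilon_{p,q}/\beta^\vee$. Otherwise $u^\Ch_{p,q}=0$.
\end{theorem}

\begin{proof}
Let $f^\Ch_{p,q}$ be $u^\Ch_{p,q}$ minus its claimed value. It is homogeneous of degree $-1$, and its denominator is a product of roots. A polynomial of degree $-1$ is zero. So it is enough to show that $f^\Ch_{p,q}$ has no pole along a given root hyperplane $H=\{\av=0\}$.

Choose the sign of $\av$ so that $\langle\av,\mu\rangle\le0$. By Proposition~\ref{PropDivisor} we have $f^\Ch_{p,q}=-f^{-\Ch}_{q,p}$. Replacing $(\Ch,p,q)$ by $(-\Ch,q,p)$ if necessary, we may also assume that $\av$ is positive on $\Ch$. Put $\eta=1$ if $p\move{\alpha}q$, and $\eta=0$ otherwise. By Lemma~\ref{LemSign}, the function
\[
g=u^\Ch_{p,q}-\frac{\eta}{\av}\,\frac{\epsilon_p}{\epsilon_q}
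\]
differs from $f^\Ch_{p,q}$ by a function with no pole along $H$. We show that $g$ has none either.

Let $Z$ be the component of $X^{\A'}$ through $q$. If $Z$ is a point, then $\eta=0$ and $\av$ does not divide $\epsilon_q$, so we are done. Otherwise Proposition~\ref{PropWall} gives $a\le b$ and $\dim Z=2a$. Thus $e^\A(T_xZ)=(-1)^a(\av)^{2a}$ for all $x\in Z^\A$, and $\av$ divides $\epsilon_q$ exactly $a$ times.

Apply Lemma~\ref{LemPolynomial} on $Z$ to $S_p|_Z$ and $\Gamma_q$. The terms with $x\ne p,q$ are $O(\hbar^2)$. If $p\notin Z$, there is no term $x=p$, and $\eta=0$. In all cases Proposition~\ref{PropProduct} shows that the coefficient of $\hbar$ is
\[
\frac{u^\Ch_{p,q}\,\epsilon_q\,(\av)^a-\eta\,\epsilon_p\,(\av)^{a-1}}{(-1)^a(\av)^{2a}}
=(-1)^a\,\frac{\epsilon_q}{(\av)^a}\;g .
\]
This is a polynomial, and $\epsilon_q/(\av)^a$ does not vanish identically on $H$. Hence $g$ has no pole along $H$.
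\end{proof}

\subsection{Classical Multiplication}\label{SecMultiplication}

We identify a fixed point with its unit class in $H^*_\T(X^\A)$, and extend $\Stab^\epsilon_\Ch$ linearly. For $i<j$, the operators of \cite{Da1} are
\begin{align*}
\HH^i(p)&=\big[K(\Delta_i(p),\bullet)+\tfrac\hbar2K(\Delta_i(p),\mu)\big]\,p,\\
\Om^{ij}_0(p)&=K(\Delta_i(p),\Delta_j(p))\,p,\\
\Om^{ij}_{-\alpha,\epsilon}(p)&=
\begin{cases}
\sigma^\epsilon_{p,q}\,\frac{K(\alpha,\alpha)}2\,q,&\text{if some $q\in X^\A$ satisfies \eqref{EqMove} for $i,j,\alpha$,}\\
0,&\text{otherwise,}
\end{cases}\\
\Om^{ij}_{-\Ch,\epsilon}&=\tfrac12\Om^{ij}_0+\sum_{\alpha>_\Ch0}\Om^{ij}_{-\alpha,\epsilon}.
\end{align*}

\begin{theorem}[Danilenko]\label{ThmMain}
Let $X=\Gr^{\underline\lambda}_\mu$ be a symplectic resolution. For every chamber $\Ch$, polarization $\epsilon$ and point $p\in X^\A$, and for $0\le k\le l$,
\[
c_1^\T(\mathcal L_k)\cup\Stab^\epsilon_\Ch(p)
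=\Stab^\epsilon_\Ch\Big[\sum_{i\le k}\HH^i(p)-\hbar\sum_{i\le k<j}\Om^{ij}_{-\Ch,\epsilon}(p)\Big].
\]
Consequently, for $1\le i\le l$,
\[
c_1^\T(\mathcal E_i)\cup\Stab^\epsilon_\Ch(p)
=\Stab^\epsilon_\Ch\Big[\HH^i(p)+\hbar\sum_{j<i}\Om^{ji}_{-\Ch,\epsilon}(p)-\hbar\sum_{j>i}\Om^{ij}_{-\Ch,\epsilon}(p)\Big].
\]
\end{theorem}

\begin{proof}
Take $D=c_1^\T(\mathcal L_k)$ in Proposition~\ref{PropDivisor}. We have
\[
\Sigma_k(p)=\sum_{i\le k}\Delta_i(p)=\mu-\sum_{j>k}\Delta_j(p),
\]
so \eqref{EqWeights} gives the diagonal term
\[
D|_p\cdot p=\sum_{i\le k}\HH^i(p)-\frac\hbar2\sum_{i\le k<j}\Om^{ij}_0(p).
\]
By Theorem~\ref{ThmRestriction}, a point $q\ne p$ contributes only if \eqref{EqMove} holds for some $i<j$ and $\alpha>_\Ch0$. Then $\Sigma_k(q)-\Sigma_k(p)$ is $-\alpha$ if $i\le k<j$, and is zero otherwise. In the second case the coefficient of $S_q$ vanishes. In the first case it is
\[
-\hbar\,K(\alpha,\bullet)\,\frac{\sigma^\epsilon_{p,q}}{\av}=-\hbar\,\sigma^\epsilon_{p,q}\,\frac{K(\alpha,\alpha)}2 ,
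\]
which is the coefficient of $q$ in $-\hbar\,\Om^{ij}_{-\alpha,\epsilon}(p)$. This proves the first formula. Subtracting its cases $k=i$ and $k=i-1$ gives the second.
\end{proof}

\appendix
\section{\texorpdfstring{$\T$}{T}-equivariant geometry}\label{SecAppendix}

\subsection{Weights of line bundles}\label{SecLineBundles}

Let $V$ be a nontrivial representation of $\G$, with trace form $d_VK$, and put $V_\OO=V\otimes\OO$. By \cite{KNR}, $\mathcal O(d_V)$ is the determinant bundle, whose fiber at $g[0]$ is
\[
\det(V_\OO/t^NV_\OO)\otimes\det(gV_\OO/t^NV_\OO)^{-1},\qquad N\gg0.
\]
The class $c_1^\T(\mathcal O(1))$ is normalized to be $1/d_V$ times the equivariant Chern class of this bundle. At $[\nu]$, a weight $\chi^\vee$ of $V$ with $n=\langle\chi^\vee,\nu\rangle$ contributes $n\chi^\vee+\frac12n(n-1)\hbar$ to the weight of the fiber, for either sign of $n$. The weights of $V$ sum to zero, so the total is $d_V\big(K(\nu,\bullet)+\frac\hbar2K(\nu,\nu)\big)$. This gives \eqref{EqWeights}.

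\subsection{Fixed loci on walls}\label{SecWalls}

\begin{proof}[Proof of Proposition~\ref{PropWall}]
The centralizer $\M$ of $\A'$ has roots $\pm\av$ and adjoint group $\PGL$. The components of $\Gr_\M$ are indexed by coweights modulo $\mathbb Z\alpha$. Each of them maps isomorphically onto a component of $\Gr_{\PGL}$; see \cite[\S4.5]{BD}. This map commutes with loop rotation, and $\A$ acts on the target through $\mathrm{diag}(\av,1)$. It sends $[\nu]$ to $[\langle\av,\nu\rangle\omega]$, where $\omega$ is the fundamental coweight of $\PGL$.

By \eqref{EqLevi}, all $L_i$ lie in $\Gr_\M$ at a point of $X^{\A'}$. Let $Z'\subset X^{\A'}$ be the open and closed subset on which each $L_i$ lies in the component of $[\Sigma_i(q)]$. Its $\A$-fixed points are those listed in (1).

Take any $L_{i-1}$ and $L_i$ in these components. By the Cartan decomposition, the pair is $\M(\K)$-conjugate to $([0],[\nu])$ with $\nu\in\Delta_i(q)+\mathbb Z\alpha$. The condition $L_{i-1}\xrightarrow{\lambda_i}L_i$ says that $\nu$ is a weight of $V(\lambda_i)$. The weight $\Delta_i(q)$ is extremal by \eqref{EqExtremal}, so it is an end of its $\alpha$-string. The condition is therefore
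\[
|\langle\av,\nu\rangle|\le k_i,\qquad\text{where }k_i=|\langle\av,\Delta_i(q)\rangle| .
\]
Together with \eqref{EqLimit}, this identifies $Z'$ with the variety $\Gr^{(k_1\omega,\dots,k_l\omega)}_{n\omega}$ for $\PGL$, where $n=\langle\av,\mu\rangle$. For $n<0$ this is a Weyl translate of the variety for $|n|$.

If $|n|=\sum k_i$, then $Z'$ is a point, because convolution is an isomorphism over the open orbit. Otherwise the numbers $\langle\av,\Delta_i(q)\rangle$ take both signs, and we claim that all $k_i\le1$. Suppose that $k_j\ge2$, and choose an index $i$ of the sign opposite to that of $j$. Move $\Delta_i(q)$ and $\Delta_j(q)$ one step along their $\alpha$-strings. The sum is unchanged, and the $j$th weight becomes an interior point of its string. This contradicts \eqref{EqExtremal}.

So in this case $Z'$ is a resolved slice for $\PGL$, with some terms of the chain repeated. It is irreducible of dimension $\sum k_i-|n|$, where $\sum k_i=a+b$ and $n=a-b$. In both cases $Z'$ is connected, so $Z=Z'$.

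Finally, points of $\Gr_{\PGL}$ are lattices in $\K^2$ up to scaling. The relation $L\xrightarrow{\omega}L'$ means that a given representative of $L$ contains a representative of $L'$, necessarily unique, with colength one. Choosing representatives in turn, starting from $\Lambda_0=\Lambda(0,0)$, gives the chains in (2) and the stated fixed points.
\end{proof}

\end{document}
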